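\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{problem*}{Problem}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathscr G}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\trdeg}{tr.deg.}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Logarithmic commensurability and dilation equations for self-similar measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

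\begin{abstract}
Let $\mu$ be a self-similar measure on the line, generated by two weighted iterated function systems, the first of which preserves orientation. We assume neither homogeneity nor any separation condition. We prove that either the contraction ratios of each system are products of non-negative rational powers of those of the other, or some finite linear combination of affine copies of $\mu$ is a non-zero spline. The first alternative holds for every singular $\mu$ without atoms. It also holds whenever one system is homogeneous and $\mu$ is not itself a spline. This extends the logarithmic commensurability theorem of Feng and Wang to measures with arbitrary overlaps. The proof rests on a theorem of Cobham type: a compactly supported distribution that satisfies two dilation equations with independent groups of dilations is a spline.
\end{abstract}

\subjclass[2020]{28A80, 39B22, 42C40}
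\keywords{Self-similar measures, logarithmic commensurability, dilation equations, splines}
\maketitle

\section{Introduction}

\subsection{Background, for self-similar sets}

An \emph{iterated function system} (IFS) on the line is a finite family $\Phi$ of maps
\[
\phi_i(x)=r_ix+a_i,\qquad 0<|r_i|<1.
\]
It \emph{generates} the unique non-empty compact set $K$ with $K=\bigcup\phi_i(K)$. It is \emph{homogeneous} if all the $r_i$ are equal. It satisfies the \emph{strong separation condition} if the $\phi_i(K)$ are disjoint, and the \emph{open set condition} if some non-empty bounded open set contains its images under the $\phi_i$ disjointly. Put
\[
\mathcal C(\Phi)=\sum_i\Q_{\ge0}\cdot\log|r_i|\subset\R .
\]

The inverse problem for self-similar sets, studied systematically by Feng and Wang \cite{FW}, asks how much of $\Phi$ can be recovered from $K$. Its first question, that of \emph{logarithmic commensurability}, is whether $K$ determines $\mathcal C(\Phi)$. An interval does not, but Cantor sets often do.

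\begin{thm}\label{thm:sets}
Let $\Phi$ and $\Psi$ generate the same infinite set $K\subset\R$. Then $\mathcal C(\Phi)=\mathcal C(\Psi)$ in each of the following cases.

(i) $\Phi$ is homogeneous, satisfies the open set condition, and $\dim_HK<1$.

(ii) Both systems satisfy the strong separation condition.
\end{thm}

Part (i) is due to Feng and Wang, who also have a more restrictive statement in dimension one. Part (ii) follows from the work of Elekes, Keleti and M\'ath\'e \cite{EKM}; see \cite{Zh1} for another proof. The related problem of affine embeddings is treated in \cite{FHR,Sh,Wu,AHW}. These works make essential use of gaps in $K$ or of a dimension smaller than one.

\subsection{Background, for measures and refinable functions}

A \emph{weighted} IFS carries in addition weights $p_i>0$ with $\sum p_i=1$. It generates the unique probability measure with $\mu=\sum p_i\,\phi_{i*}\mu$ \cite{Hu}. When the pieces overlap, the support of $\mu$ is often an interval, and Theorem \ref{thm:sets} says nothing. To our knowledge, the best result in this setting is the following theorem of Zhang \cite[Theorem 1.3]{Zh2}.

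\begin{thm}\label{thm:zhang}
Let two homogeneous weighted systems $\Phi$ and $\Psi$ generate the same measure. Suppose that its support satisfies the no-interval condition of \cite{FW}, or that the function $\sum p_ie^{-a_i\xi}$ attached to $\Phi$ has a zero off the imaginary axis. Then $\mathcal C(\Phi)=\mathcal C(\Psi)$.
\end{thm}

The proof uses the infinite product for the Fourier transform of $\mu$. No such product is available for a non-homogeneous system.

There is a parallel question in wavelet theory. Sun and Zhang \cite{SZ} characterized, in terms of B-splines, the compactly supported distributions that are refinable for two integer dilations, with integer translations. The model for such statements is Cobham's theorem \cite{Co}, together with its version for Mahler equations \cite{AB,SS} (see \cite{Me} for real bases). In all of these, each equation involves the powers of a single dilation.

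\subsection{The main results}

A \emph{spline} is a compactly supported distribution on $\R$, some derivative of which has finite support. A self-similar measure that is a spline is a Dirac mass or has a piecewise polynomial density. Indeed, if there are atoms, the finite set of heaviest atoms is stable under every $\phi_i^{-1}$, so the $\phi_i$ have a common fixed point.

Call a weighted system \emph{non-resonant} if
\begin{equation}\label{eq:nonres}
\sum_ip_i\sgn(r_i)|r_i|^{-k}\ne1\qquad\text{for all integers }k\ge1.
\end{equation}
This is automatic if all the $r_i$ are positive. For arbitrary maps it excludes only countably many hyperplanes of weights.

\begin{thm}\label{thm:A}
Let two weighted systems $\Phi$ and $\Psi$ generate the same measure $\mu$ on $\R$.

(i) If $\mu$ is singular and has no atoms, and $\Phi$ is non-resonant, then $\mathcal C(\Phi)=\mathcal C(\Psi)$.

(ii) If $\Phi$ is homogeneous and $\mu$ is not a spline, then $\mathcal C(\Phi)=\mathcal C(\Psi)$.

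(iii) If $\mu$ is not a spline, the $\Q$-spans of $\mathcal C(\Phi)$ and $\mathcal C(\Psi)$ have a non-zero intersection.
\end{thm}

No separation or dimension hypothesis is made, and $\Psi$ is arbitrary throughout. Part (ii) replaces the hypothesis of Theorem \ref{thm:zhang} by the exclusion of splines, and drops the homogeneity of $\Psi$.

Parts (i) and (ii) come from a finer invariant. For any homomorphism $u:\R_{>0}\to(\R,+)$, continuous or not, define the real number $\tau_\Phi(u)$ by
\[
\sum_ip_i\,e^{u(|r_i|)}\,|r_i|^{\tau_\Phi(u)}=1.
\]
Call $\mu$ \emph{spline-free} if no finite linear combination of its images under increasing affine maps is a non-zero spline.

\begin{thm}\label{thm:B}
Let $\Phi$ and $\Psi$ generate the same spline-free measure, and let $\Phi$ be non-resonant. Then $\tau_\Phi=\tau_\Psi$ and $\mathcal C(\Phi)=\mathcal C(\Psi)$.
\end{thm}

Both theorems are deduced from a statement in which positivity plays no role. A \emph{dilation equation over} a subgroup $\Gamma$ of $\R_{>0}$ is a relation
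\begin{equation}\label{eq:dil}
\sum_kc_k\,f(\lambda_kx+b_k)=0,
\end{equation}
where the sum is finite and non-empty, $c_k\in\C^\times$, and the pairs $(\lambda_k,b_k)\in\Gamma\times\R$ are distinct.

\begin{thm}\label{thm:C}
Let $\Gamma_1,\dots,\Gamma_m$ be subgroups of $\R_{>0}$ with trivial intersection. A compactly supported distribution that satisfies a dilation equation over each $\Gamma_i$ is a spline.
\end{thm}

\begin{cor}\label{cor}
(i) Let $K\subset\R$ be generated by two systems $\Phi,\Psi$ satisfying the open set condition, and suppose that $K$ is not a finite union of closed intervals or points. Then the $\Q$-spans of $\mathcal C(\Phi)$ and $\mathcal C(\Psi)$ have a non-zero intersection. If $\Phi$ is homogeneous, then $\mathcal C(\Phi)=\mathcal C(\Psi)$. The case $\dim_HK=1$ is included.

(ii) Let $f$ be a vector of compactly supported distributions satisfying two finite refinement equations
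\[
f(x)=\sum_kA_kf(\alpha x+b_k),\qquad f(x)=\sum_kA'_kf(\beta x+b'_k),
\]
with complex matrices $A_k,A'_k$, real translations, and real $\alpha,\beta>1$ with $\log\alpha/\log\beta\notin\Q$. Then the components of $f$ are splines.
\end{cor}

\begin{rem*}
(i) In Theorem \ref{thm:B} it would not suffice to assume that $\mu$ is not a spline. Let
\[
K=\{0\}\cup\bigcup_{k\ge0}4^{-k}[\tfrac12,1],
\]
and let $\mu$ be normalized Lebesgue measure on $K$. Then $\mu$ is not a spline, but $1_K+1_{K/2}=1_{[0,1]}$ almost everywhere. Cut $[\frac12,1]$ into intervals of lengths $t$ and $\frac12-t$, and let $\alpha_1,\alpha_2$ be the increasing affine maps of $[0,1]$ onto them. The five maps $x/4$, $\alpha_j(x)$, $\alpha_j(x/2)$, weighted by their ratios, generate $\mu$ and satisfy the open set condition. The values $t=\frac14$ and $t=\frac13$ give different cones. Hence singularity cannot be omitted from Theorem \ref{thm:A}(i), nor homogeneity from Theorem \ref{thm:A}(ii).

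(ii) Condition \eqref{eq:nonres} is used at one point, in \S\ref{sec:proofB}. Our method does not remove it, so Theorem \ref{thm:A}(i) leaves the following case open.
\end{rem*}

\begin{problem*}
Does Theorem \ref{thm:A}(i) hold for a measure all of whose generating systems violate \eqref{eq:nonres}?
\end{problem*}

\subsection{Outline of the paper}

Section 2 collects facts on group rings, mean-periodic functions and rings of dilation operators.

Section 3 studies functions on a half-line that satisfy several coprime equations with constant coefficients. Shapiro's conjecture on the common zeros of exponential sums would make their spectra finite. We show that a sparse spectrum, which is known unconditionally, is enough to separate functions based at different points.

Section 4 first deduces Theorems \ref{thm:A} and \ref{thm:B} from Theorem \ref{thm:C}. It then proves Theorem \ref{thm:C}, by expanding the distribution from the left end of its support and showing that the expansion never stops.

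\section{Review of dilation operators}

From now on $\Gamma$ is a finitely generated subgroup of $\R_{>0}$, with basis $\gamma_1,\dots,\gamma_n$. We write $[\gamma]$ for $\gamma$ viewed in the group ring $\C[\Gamma]$. It acts on functions of one variable by $([\gamma]h)(x)=h(\gamma x)$.

\subsection{Large ideals}

The ring $\C[\Gamma]$ is a unique factorization domain, and is the coordinate ring of the torus $X=\Hom(\Gamma,\C^\times)$. For $s\in\C$ define $\chi_s\in X$ by $\chi_s(\gamma)=\gamma^s$.

Call an ideal \emph{large} if it lies in no proper principal ideal. Equivalently, its zero set in $X$ is empty or has codimension at least $2$. A product of large ideals is large.

\begin{lem}\label{lem:large}
(i) Let $\Gamma_1,\dots,\Gamma_m\subset\Gamma$ have trivial intersection, and let $0\ne P_i\in\C[\Gamma_i]$. Then $(P_1,\dots,P_m)$ is large.

(ii) For every $\eta>0$, a large ideal contains a non-zero element $\sum c_\gamma[\gamma]$ in which all the $\log\gamma$ lie in an interval of length $\eta$.
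\end{lem}

\begin{proof}
(i) The Newton polytope of a factor of $P_i$ is a Minkowski summand of that of $P_i$. So if $[\gamma]$ and $[\gamma']$ occur in a common factor, a positive power of $\gamma/\gamma'$ lies in every $\Gamma_i$. Hence $\gamma=\gamma'$, and the factor is a unit.

(ii) For $n\le1$ the ideal contains $1$. Let $n\ge2$. Modulo the ideal, the monomials with exponents in $[0,N]^n$ span a space of dimension $O(N^{n-2})$, by the theory of the Hilbert function. Their logarithms lie in an interval of length $O(N)$. Some interval of length $\eta$ therefore contains at least $c\eta N^{n-1}$ of these logarithms, with $c>0$ independent of $N$. For large $N$ the corresponding monomials are dependent modulo the ideal.
\end{proof}

\subsection{Mean-periodic functions}

The next lemma belongs to the classical theory of the Carleman transform \cite{Ka}. We include a proof of the form we need. The Fourier transform is $\mathcal Fk(\tau)=\int k(u)e^{-i\tau u}du$.

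\begin{lem}\label{lem:mp}
Let $k:\R\to\C$ be continuous and satisfy $\sum_{j=0}^dc_jk(u+l_j)=0$, where $l_0<\dots<l_d$ and $c_j\neq0$. Put $P(s)=\sum c_je^{l_js}$.

(i) We have $k(u)=O(e^{\sigma_0|u|})$ for some $\sigma_0$. The function $\widetilde k(s)=\int_0^\infty k(u)e^{-su}du$ extends meromorphically to $\C$, and $P\widetilde k$ is entire. In particular the poles of $\widetilde k$ lie in a vertical strip.

(ii) Let $\mathcal N$ be the set of integers $\nu$ such that $\widetilde k$ has a pole $s$ with $|\Im s-\nu|<1$. For every $w\in C_c^\infty(\R)$ and every $N\geq2$,
\[
|\mathcal F(wk)(\tau)|\le C_{w,N}\sum_{\nu\in\mathcal N}(1+|\tau-\nu|)^{-N}.
\]

(iii) If $\widetilde k$ is entire, then $k=0$. This is the case if $k(u)=O(e^{Nu})$ as $u\to-\infty$ for every $N$.
\end{lem}

\begin{proof}
Solving the equation for its last term, or for its first, gives the growth bound. For $\Re s>\sigma_0$ the equation gives
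\[
P(s)\widetilde k(s)=\sum_jc_je^{l_js}\int_0^{l_j}k(u)e^{-su}du.
\]
The right side is entire, and bounded in vertical strips. This proves (i). The function $-\int_{-\infty}^0k(u)e^{-su}du$ satisfies the same identity for $\Re s<-\sigma_0$, so it equals $\widetilde k(s)$ there.

Fix $\sigma>\sigma_0$ and put $W(s)=\int w(u)e^{su}du$, which decreases rapidly in vertical strips. By Fourier inversion,
\[
\mathcal F(wk)(\tau)=\frac1{2\pi i}\Big(\int_{\Re s=\sigma}-\int_{\Re s=-\sigma}\Big)\widetilde k(s)W(s-i\tau)\,ds.
\]
The translates $P(s+iy)$ belong to the compact family of non-zero entire functions $\sum\epsilon_jc_je^{l_js}$, $|\epsilon_j|=1$. Hence there are $c>0$ and $y_\nu\in(\nu,\nu+1)$, $\nu\in\Z$, such that $|P|\ge c$ on the segments $\Im s=y_\nu$, $|\Re s|\le\sigma$.

These segments cut the strip $|\Re s|\le\sigma$ into rectangles, on whose boundaries $\widetilde k$ is uniformly bounded. Only the rectangles containing a pole contribute to the integral, and (ii) follows.

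If there is no pole, (ii) gives $k=0$. Under the last hypothesis of (iii), $\int_{-\infty}^0k(u)e^{-su}du$ is entire.
\end{proof}

\subsection{Rings of operators}

An \emph{exponential sum} is a finite sum $\sum c_ae^{-a\xi}$ with $a\in\R$. Let $E$ be the field of quotients of exponential sums, and $\mathcal O\subset E$ the subring of functions regular at $\xi=0$. This is a discrete valuation ring with uniformizer $\varpi=1-e^{-\xi}$ and residue field $\C$. Put
\[
B=B(\Gamma)=\bigoplus_{\gamma\in\Gamma}E\,[\gamma],\qquad B_0=\bigoplus_{\gamma\in\Gamma}\mathcal O\,[\gamma],\qquad[\gamma]\,e(\xi)=e(\gamma\xi)\,[\gamma].
\]
These rings act on the meromorphic functions on $\C$. They are iterated skew Laurent polynomial rings, hence left and right noetherian domains, and they have a common division ring of fractions $D$ \cite[Chapters 1 and 2]{MR}. We have $\varpi B_0=B_0\varpi$ and $B_0/\varpi B_0=\C[\Gamma]$. A bar denotes reduction modulo $\varpi$.

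The \emph{Laplace transform} $F(\xi)=\langle f,e^{-\xi x}\rangle$ of a compactly supported distribution is entire. The image of $f$ under $x\mapsto rx+a$ has transform $e^{-a\xi}F(r\xi)$. Clearing denominators, we see that $f$ satisfies a dilation equation over $\Gamma$ if and only if $F$ is killed by a non-zero element of $B(\Gamma)$.

A finitely generated $B_0$-module killed by a power of $\varpi$ is finitely generated over the subring $\C[\Gamma]$. Its \emph{support} is its support in $X$. The \emph{$j$th twist} of a $\C[\Gamma]$-module is obtained by letting $[\gamma]$ act as $\gamma^j[\gamma]$. Twisting multiplies the support by $\chi_j$.

\begin{lem}\label{lem:AR}
Let $Y\subset N$ be finitely generated left $B_0$-modules.

(i) For $j\geq0$, the module $\varpi^jN/\varpi^{j+1}N$ is a quotient of the $j$th twist of $N/\varpi N$. It is isomorphic to this twist if $\varpi$ is injective on $N$.

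(ii) For some $k$ we have $Y\cap\varpi^kN\subset\varpi Y$.

(iii) For every $k$, the support of $Y/\varpi^kY$ lies in a finite union of sets $\chi_j\cdot\supp(N/\varpi N)$ with $j\ge0$.
\end{lem}

\begin{proof}
Part (i) holds because $\varpi(\gamma\xi)/\varpi(\xi)$ takes the value $\gamma$ at $0$.

For (ii), the submodules $N_k=\{x\in N\mid\varpi^kx\in Y\}$ increase, so $N_k=N_{k-1}$ for some $k\ge1$. If $\varpi^kx\in Y$, then $\varpi^{k-1}x\in Y$, whence $\varpi^kx\in\varpi Y$.

By (ii), $Y/\varpi Y$ is a subquotient of some $N/\varpi^kN$. Applying (i) to $N$ and to $Y$ gives (iii).
\end{proof}

\begin{lem}\label{lem:system}
Let $\mathbf F$ be a column of entire functions $F_1,\dots,F_d$ with $\mathbf F=A\mathbf F$. Here $A$ is a matrix over $B_0$ involving only elements $[\gamma]$ with $\gamma<1$. Let $M=\sum B_0F_i$. Then $\det(1-\overline A)$ is non-zero and kills $M/\varpi M$, and each $F_i$ is killed by a non-zero element of $B_0$.
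\end{lem}

\begin{proof}
The coefficient of $[1]$ in the determinant is $1$, and the determinant kills $M/\varpi M$ by Cramer's rule. Let $Y=B_0F_i$. By Lemma \ref{lem:AR}(iii), the support of $Y/\varpi Y$ is not all of $X$. So $Y$ is not isomorphic to $B_0$.
\end{proof}

\section{Some preliminary results}

\subsection{Common zeros of exponential sums}

We use three known results.
\begin{itemize}
\item (Ax \cite{Ax}.) Let $z_1,\dots,z_n$ be complex-valued analytic functions on an interval, whose $\Q$-span modulo constants has dimension $r\ge1$. Then $\trdeg\C(z,e^z)/\C\ge r+1$.
\item (Habegger--Pila \cite[Corollary 7.2]{HP}.) Let $Z\subset\R^a\times\R^b$ be definable in $\R_{\mathrm{an},\exp}$, and let $\varepsilon>0$. There is a constant $c$ with the following property. Suppose that for some $T\ge1$ the points $(y,z)\in Z$ with $y$ rational of height at most $T$ have more than $cT^\varepsilon$ distinct coordinates $z$. Then $Z$ contains a continuous path $(y(t),z(t))$, $0\le t\le1$, analytic on $(0,1)$, with $y$ semi-algebraic and $z$ non-constant.
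\item (Bombieri--Zannier \cite{BZ}.) Let $V$ be a closed subvariety of a torus, and $V^*$ the union of the cosets of positive-dimensional subtori contained in $V$. Then $V^*$ is the union of the closed sets $V_H=\{x\mid xH\subset V\}$ for finitely many positive-dimensional subtori $H$.
\end{itemize}

The next lemma is a routine application of these, and we claim no novelty for it. Common zeros of a wider class of exponential polynomials are studied by related methods in \cite{CZ}.

\begin{lem}\label{lem:sparse}
Let $V\subset X$ be the zero set of a large ideal. For every $\varepsilon>0$, the number of $s$ with $\chi_s\in V$ and $|\Im s|\le T$ is $O(T^\varepsilon)$.
\end{lem}

\begin{proof}
We argue by induction on $n$. For $n\le1$ the set $V$ is empty. Let $n\geq2$. Identify $X$ with $(\C^\times)^n$, so that $\chi_s=e^{s\ell}$ with $\ell=(\log\gamma_1,\dots,\log\gamma_n)$. The coordinates of $\ell$ are linearly independent over $\Q$.

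Each quotient $X/H$ is the torus attached to a subgroup of $\Gamma$ of smaller rank. The image of $V_H$ in it is closed, and is empty or of codimension at least $2$. The induction hypothesis therefore handles the $s$ with $\chi_s\in V^*$.

For the others, consider the definable set
\[
Z=\{(y,z)\in\R^n\times\C^n\mid\ |\Im z_k|\le\pi,\ \ e^z\in V\setminus V^*,\ \ z+2\pi iy\in\C\ell\}.
\]
Each remaining $s$ gives a point of $Z$ with $s\ell=z+2\pi iy$ and $y$ integral of height $O(T)$. Distinct $s$ give distinct $z$, since $n\ge2$.

If the bound fails, $Z$ contains a path as above. Write $z(t)=s(t)\ell-2\pi iy(t)$. The coordinates of $y$ are algebraic over $\C(t)$. Let $r\ge1$ be as in Ax's theorem.

Suppose $r=n$. Then $\trdeg\C(z)\le2$ and $\trdeg\C(e^z)\le n-2$, contradicting Ax's theorem.

Suppose $r<n$. Then $m\cdot z$ is constant for some non-zero $m\in\Z^n$. Since $m\cdot\ell\ne0$, we get $s\in\C(y)$, so $\trdeg\C(z)\le1$. Hence $\trdeg\C(e^z)\ge r$. But the path $e^z$ lies in a coset of an $r$-dimensional subtorus, so it is Zariski dense in this coset. The coset is then contained in $V$, contradicting $e^z\notin V^*$.
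\end{proof}

\subsection{The module $\G$}

Let $\G$ be the set of continuous functions $h:\R\to\C$ that vanish on $(-\infty,0]$ and whose annihilator in $\C[\Gamma]$ is large. It is a $\C[\Gamma]$-module.

If $h\in\G$, Lemma \ref{lem:mp} applies to $k(u)=h(e^u)$, with each non-zero element of the annihilator. This has three consequences.
\begin{itemize}
\item The function $h$ has polynomial growth.
\item If $h(x)=O(x^N)$ as $x\downarrow0$ for every $N$, then $h=0$. In particular, $h$ is determined by its germ at $0$.
\item The poles $s$ of $\widetilde k$ are such that $\chi_s$ is a zero of the annihilator. By Lemma \ref{lem:sparse}, the set $\mathcal N$ has $O(T^\varepsilon)$ elements in $[-T,T]$.
\end{itemize}

\begin{lem}\label{lem:germ}
Let $h$ be continuous near $0$ and zero for $x\le0$. Suppose that the ideal of those $P\in\C[\Gamma]$ for which $Ph$ vanishes near $0$ is large. Then $h$ agrees near $0$ with an element of $\G$.
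\end{lem}

\begin{proof}
Choose $P\ne0$ in the ideal. After multiplying it by a unit, the relation $Ph=0$ reads $h(x)=\sum_{\gamma<1}c_\gamma h(\gamma x)$ near $0$. This formula extends the germ, step by step, to a continuous $h_1$ with $Ph_1=0$ on $\R$. For any $Q$ in the ideal, $Qh_1$ is killed by $P$ and vanishes near $0$. Hence $Qh_1=0$.
\end{proof}

\subsection{Separation of centres}

\begin{prop}\label{prop:sep}
Let $t_1,\dots,t_d$ be distinct real numbers, and let $h_1,\dots,h_d\in\G$. Suppose that $\sum_jh_j(x-t_j)$ is $C^\infty$ on a non-empty open interval $J$ lying to the right of all the $t_j$. Then every $h_j$ is $C^\infty$ on $(0,\infty)$.
\end{prop}

\begin{proof}
Put $k_j(u)=h_j(e^u)$. Say that a function $k$ has \emph{order $\beta$} on an open interval if $\mathcal F(wk)(\tau)=O(|\tau|^\beta)$ as $|\tau|\to\infty$, for every test function $w$ supported there. This is a local property, and it is compatible with translations.

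All the $k_j$ have order $0$ on $\R$. We assume that they all have order $\beta$ on $\R$, and show that they have order $\beta-\frac14$. Iterating proves the proposition. By symmetry it suffices to treat $k_1$.

Let $J_1=\log(J-t_1)$ and $w\in C_c^\infty(J_1)$. On $J_1$, the function $k_1(u)+\sum_{j>1}k_j(v_j(u))$ is smooth, where
\[
v_j(u)=\log(e^u+t_1-t_j),\qquad v_j'>0,\qquad v_j''=\frac{(t_1-t_j)e^u}{(e^u+t_1-t_j)^2}\ne0.
\]
Fix $j>1$. Choose a test function $w_1$ equal to $1$ on $v_j(\supp w)$, and put $a=\mathcal F(w_1k_j)$, a bounded function. Parseval's formula gives
\begin{equation}\label{eq:osc}
\int w(u)k_j(v_j(u))e^{-i\tau u}du=\frac1{2\pi}\int a(\tau')\,\Theta(\tau,\tau')\,d\tau',
\end{equation}
where $\Theta(\tau,\tau')=\int w(u)e^{i(\tau'v_j(u)-\tau u)}du$.

For a large constant $C$, the phase has no stationary point unless $|\tau|/C\le|\tau'|\le C|\tau|$. Outside this range, integration by parts gives $\Theta=O((|\tau|+|\tau'|)^{-N})$ for all $N$. Inside it, van der Corput's lemma gives $\Theta=O(|\tau|^{-1/2})$ \cite[Chapter VIII, \S1]{St}.

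Let $\mathcal N$ be the set attached to $k_j$. It has $O(|\tau|^{1/8})$ elements of size at most $2C|\tau|$. Hence the $\tau'$ in our range that lie within $|\tau|^{1/8}$ of $\mathcal N$ form a set of measure $O(|\tau|^{1/4})$. On this set $a(\tau')=O(|\tau|^\beta)$. On the rest of the range $a(\tau')=O(|\tau|^{-N})$ for all $N$, by Lemma \ref{lem:mp}(ii). So \eqref{eq:osc} is $O(|\tau|^{\beta-1/4})$, and $k_1$ has order $\beta-\frac14$ on $J_1$.

By Lemma \ref{lem:large}(ii), $k_1$ satisfies a relation $\sum_{i=0}^ec_ik_1(u+l_i)=0$ with $c_i\neq0$, $l_0<\dots<l_e$, and $l_e-l_0$ smaller than the length of $J_1$. If $e=0$, then $k_1=0$. Otherwise, solving for the last term extends the interval on which $k_1$ has order $\beta-\frac14$ by $l_e-l_{e-1}$ to the right. Solving for the first term extends it by $l_1-l_0$ to the left. Repeating this, we reach all of $\R$.
\end{proof}

\section{Proof of the main theorems}

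\subsection{Deduction of Theorems \ref{thm:A} and \ref{thm:B} from Theorem \ref{thm:C}}

In this subsection we take Theorem \ref{thm:C} for granted. Its proof, in \S\S\ref{sec:left}--\ref{sec:end}, uses nothing from here.

\subsubsection{The equations of a self-similar measure}

Let $\Phi$ generate $\mu$, and let $F$ be the Laplace transform of $\mu$. Then
\[
F(\xi)=\sum_ip_ie^{-a_i\xi}F(r_i\xi),\qquad F(0)=1.
\]
Let $\Gamma_\Phi$ be the group generated by the $|r_i|$, and take any $\Gamma\supset\Gamma_\Phi$. The column $(F(\xi),F(-\xi))$ satisfies the hypothesis of Lemma \ref{lem:system}, with
\[
\overline A=\begin{pmatrix}S&S'\\S'&S\end{pmatrix},\qquad S=\sum_{r_i>0}p_i[r_i],\qquad S'=\sum_{r_i<0}p_i[\,|r_i|\,].
\]
Thus $\det(1-\overline A)=P_\Phi^+P_\Phi^-$, where
\[
P_\Phi^+=1-\sum_ip_i[\,|r_i|\,],\qquad P_\Phi^-=1-\sum_ip_i\sgn(r_i)[\,|r_i|\,].
\]
Taking $\Gamma=\Gamma_\Phi$, we find that $\mu$ satisfies a dilation equation over $\Gamma_\Phi$.

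If $\Psi$ also generates $\mu$ and the $\Q$-spans of the two cones meet only in $0$, then $\Gamma_\Phi\cap\Gamma_\Psi=\{1\}$. So $\mu$ is a spline, by Theorem \ref{thm:C}. This proves Theorem \ref{thm:A}(iii).

Corollary \ref{cor}(ii) follows in the same way from Lemma \ref{lem:system}, applied to the groups generated by $\alpha$ and by $\beta$.

\subsubsection{A purity statement}

The next proposition is modelled on the Gabber--Kashiwara theorem, according to which the characteristic variety of a pure $\mathscr D$-module is equidimensional (see \cite{Bj}). We prove it directly.

\begin{prop}\label{prop:pure}
Let $\mu$ be a spline-free probability measure with compact support. Suppose that its Laplace transform $F$ is killed by a non-zero element of $B$, and put $Y=B_0F$. Then, for some $k$, the support of $Y/\varpi^kY$ contains an irreducible hypersurface of $X$ through the trivial character $\chi_0$.
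\end{prop}

\begin{proof}
Let $I\ne0$ be the annihilator of $F$ in $B$. Since $F\ne0$, we have $n\ge1$.

\emph{Step 1: an embedding of $BF$.} Let $\Gamma^{(i)}$ be generated by the $\gamma_j$ with $j\ne i$. Put $S_i=B(\Gamma^{(i)})\setminus\{0\}$, and let $D_i\subset D$ be the division ring of fractions of $B(\Gamma^{(i)})$. The ring $B_i$ generated by $D_i$ and $[\gamma_i]^{\pm1}$ is a skew Laurent polynomial ring over $D_i$, so its left ideals are principal. Finitely many elements of $B_i$ can be brought into $B$ by multiplying them by a common element of $S_i$, on whichever side we choose.

Write $B_iI=B_iL_i$. As $I$ is finitely generated, there is a $c_i\in S_i$ with $IL_i^{-1}c_i\subset B$. Write
\[
L_i^{-1}c_i=V_iW_i^{-1},\qquad V_i,W_i\in B.
\]
Multiplying $V_i$ and $W_i$ on the right by a power of $\varpi$, we may assume $W_i\in B_0\setminus\varpi B_0$. Since $IV_i\subset BW_i$, we obtain a homomorphism of left $B$-modules
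\[
\theta:BF\longrightarrow\bigoplus_{i=1}^nB/BW_i,\qquad UF\longmapsto(UV_i)_i.
\]

We claim that $\theta$ is injective. If $\theta(UF)=0$, then for every $i$
\[
U\in Bc_i^{-1}L_i\subset B_iI,
\]
so $UF$ is killed by an element of $S_i$. Choose a non-zero exponential sum $e$ that clears the denominators of $U$. Then $eUF$ is the Laplace transform of a finite linear combination of images of $\mu$ under increasing affine maps. It too is killed by an element of each $S_i$. The groups $\Gamma^{(i)}$ have trivial intersection, so this combination is a spline by Theorem \ref{thm:C}. As $\mu$ is spline-free, $UF=0$.

\emph{Step 2: reduction modulo $\varpi$.} Put $N_i=B_0/B_0W_i$. Since $\overline W_i\ne0$ and $\C[\Gamma]$ is a domain, $\varpi$ is injective on $N_i$. Hence $N_i\subset B/BW_i=\bigcup_l\varpi^{-l}N_i$. For $l$ large, $\theta$ identifies $Y$ with a submodule of $N=\bigoplus_i\varpi^{-l}N_i$.

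Each $\varpi^jN/\varpi^{j+1}N$ is a direct sum of twists of the modules $\C[\Gamma]/(\overline W_i)$. All associated primes of these modules have height one. The same is then true of $N/\varpi^kN$, and of its submodule
\[
Y'=Y/(Y\cap\varpi^kN).
\]

Choose $k$ as in Lemma \ref{lem:AR}(ii). Then $Y'$ maps onto $Y/\varpi Y$. Evaluation at $\xi=0$ maps $Y/\varpi Y$ onto $\C$, with trivial action of $\Gamma$. So $\chi_0\in\supp Y'$. Every component of $\supp Y'$ comes from an associated prime, and is therefore a hypersurface. Finally, $Y'$ is a quotient of $Y/\varpi^kY$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:B}}\label{sec:proofB}

Take $\Gamma=\Gamma_\Phi\Gamma_\Psi$ and $M=B_0F(\xi)+B_0F(-\xi)$. By Lemma \ref{lem:system}, both $P_\Phi^+P_\Phi^-$ and $P_\Psi^+P_\Psi^-$ kill $M/\varpi M$, and Proposition \ref{prop:pure} applies.

Let $\mathcal H\ni\chi_0$ be the hypersurface it provides. By Lemma \ref{lem:AR}(iii), there is a $j\ge0$ with $\chi_{-j}\mathcal H\subset\supp(M/\varpi M)$. In particular $P_\Phi^+P_\Phi^-$ vanishes at $\chi_{-j}$. If $j\ge1$, then
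\[
P_\Phi^+(\chi_{-j})=1-\sum_ip_i|r_i|^{-j}<0,
\]
and $P_\Phi^-(\chi_{-j})\ne0$ by \eqref{eq:nonres}. Hence $j=0$, and both products vanish on $\mathcal H$.

We have $P_\Phi^-(\chi_0)=2\sum_{r_i<0}p_i$. So either $P_\Phi^-=P_\Phi^+$, or $P_\Phi^-$ does not vanish at $\chi_0$. In both cases $P_\Phi^+$ vanishes on $\mathcal H$. The same argument applies to $P_\Psi^+$.

The derivative of $P_\Phi^+(\chi_s)$ at $s=0$ is $-\sum p_i\log|r_i|\ne0$. The zero set of $P_\Phi^+$ is thus smooth at $\chi_0$, and must coincide with $\mathcal H$ near $\chi_0$. So does the zero set of $P_\Psi^+$.

For $u\in\Hom(\Gamma,\R)$ near $0$, the character $e^u\chi_{\tau_\Phi(u)}$ is a zero of $P_\Phi^+$ near $\chi_0$. It is therefore a zero of $P_\Psi^+$, which means that $\tau_\Phi(u)=\tau_\Psi(u)$. Both functions are real analytic on $\Hom(\Gamma,\R)$ by the implicit function theorem, so they agree everywhere.

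Finally, $\tau_\Phi(u)\le0$ if and only if $\sum p_ie^{u(|r_i|)}\le1$. It follows that
\[
u(|r_i|)\le0\ \text{ for all }i\quad\Longleftrightarrow\quad\tau_\Phi(\lambda u)\le0\ \text{ for all }\lambda>0.
\]
The cones spanned in $\Gamma\otimes\Q$ by the absolute values of the ratios of $\Phi$ and of $\Psi$ thus have the same dual. By Farkas' lemma they are equal, so $\mathcal C(\Phi)=\mathcal C(\Psi)$. \qed

\subsubsection{Proof of Theorem \ref{thm:A}(i), (ii)}

If $\mu$ is singular and has no atoms, the same holds for every linear combination of its affine images. A measure that is a spline consists of atoms and an absolutely continuous part. So $\mu$ is spline-free, and (i) follows from Theorem \ref{thm:B}.

For (ii), replace $\Phi$ by its second iterate. Its ratio $r$ is then positive, so it is non-resonant, and
\[
F(\xi)=m(\xi)F(r\xi)
\]
for a non-zero exponential sum $m$. By Theorem \ref{thm:B}, it suffices to show that if $\mu$ is not spline-free, then it is a spline.

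Let $R=B(r^\Z)$. For $\gamma>0$ and $j\in\Z$, the lines $E\,F(\gamma\xi)$ and $E\,\xi^j$ are simple $R$-modules. Suppose that $\mu$ is not spline-free. The transform of a spline lies in $\sum_jE\,\xi^j$, so the semisimple modules
\[
\sum_\gamma E\,F(\gamma\xi)\qquad\text{and}\qquad\sum_jE\,\xi^j
\]
have a non-zero intersection. Hence some $E\,F(\gamma\xi)$ is isomorphic to some $E\,\xi^j$.

Let $e(\xi)\xi^j$ be the image of $F(\gamma\xi)$ under such an isomorphism. Both functions satisfy $y(\xi)=m(\gamma\xi)y(r\xi)$. Their quotient is meromorphic at $0$ and invariant under $\xi\mapsto r\xi$, so it is constant. Thus $F\in E\,\xi^j$, and $F(\lambda\xi)/F(\xi)\in E$ for every $\lambda>0$. Now Theorem \ref{thm:C}, applied to $2^\Z$ and $3^\Z$, shows that $\mu$ is a spline. \qed

\medskip
To prove Corollary \ref{cor}(i), let $s=\dim_HK$. Under the open set condition, the normalized restriction of $s$-dimensional Hausdorff measure to $K$ is generated by $\Phi$, with weights $|r_i|^s$, and has support $K$ \cite{Hu}. The same holds for $\Psi$. This measure is not a spline, so Theorem \ref{thm:A}(ii) and (iii) apply.

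\subsection{Expansion from the left}\label{sec:left}

We turn to Theorem \ref{thm:C}. Let $f$ be as in its statement, with support in $(-\infty,b]$. We may assume that the $\Gamma_i$ are finitely generated, and we let $\Gamma$ be the group they generate.

Let $g$ be the $d$-fold primitive of $f$ that vanishes near $-\infty$. For $d$ large it is continuous, and it is a polynomial on $(b,\infty)$. If $f$ satisfies \eqref{eq:dil}, then $\sum c_k\lambda_k^{-d}g(\lambda_kx+b_k)$ vanishes near $-\infty$ and has zero $d$th derivative, so it is zero. Thus $g$ satisfies a dilation equation over each $\Gamma_i$.

Say that $g$ \emph{expands up to} $y$ if it agrees on $(-\infty,y)$ with a finite sum
\[
\sum_{t<y}h_t(x-t),\qquad h_t\in\G.
\]
Such an expression is unique. Indeed, if a sum of this form vanishes on $(-\infty,y)$, its first term vanishes near its base point, and so is zero.

The next argument begins at the left end of the support, a point of view familiar for equations with one dilation (see \cite{Ma}).

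\begin{prop}\label{prop:expand}
The function $g$ expands up to every $y\in\R$.
\end{prop}

\begin{proof}
Let $\omega$ be the supremum of the $y$ up to which $g$ expands. We have $\omega>-\infty$; suppose that $\omega<\infty$. By uniqueness, $h_t$ is well defined for all $t<\omega$. Call $t$ a \emph{knot} if $h_t\ne0$. There are finitely many knots to the left of any $y<\omega$.

\emph{Step 1: the leading part of an equation at $\omega$.} Write the $i$th equation for $g$ as
\[
\sum_kc_k\,g(\alpha_k(x))=0,\qquad\alpha_k(x)=\lambda_kx+b_k.
\]
Let $y=\min_k\alpha_k^{-1}(\omega)$, and let $\mathcal K$ be the set of $k$ with $\alpha_k(y)=\omega$. For $k\notin\mathcal K$ we have $\alpha_k(y)<\omega$. The $\lambda_k$ with $k\in\mathcal K$ are distinct, so
\[
P_i=\sum_{k\in\mathcal K}c_k[\lambda_k]
\]
is a non-zero element of $\C[\Gamma_i]$. By Lemma \ref{lem:large}(i), the ideal $(P_1,\dots,P_m)$ is large.

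Since $h_t(\alpha_k(x)-t)=([\lambda_k]h_t)(x-\alpha_k^{-1}(t))$, uniqueness of expansions gives
\begin{equation}\label{eq:formal}
\sum_kc_k[\lambda_k]h_{\alpha_k(z)}=0\qquad\text{for all }z<y.
\end{equation}

\emph{Step 2: the knots do not accumulate at $\omega$.} Let $\mathscr S$ be the space of maps $H:(0,\infty)\to\G$ that are non-zero at only finitely many points of $[\delta,\infty)$, for each $\delta>0$. Let $\mathscr S_0\subset\mathscr S$ consist of the maps with finite support. Make $\mathscr S$ a $\C[\Gamma]$-module by
\[
([\gamma]*H)(u)=[\gamma]\big(H(\gamma u)\big).
\]

This module is torsion-free. For if $u_0$ is the largest point of the support of $H\ne0$, and $\gamma_0$ is the smallest dilation occurring in $P\ne0$, then $(P*H)(u_0/\gamma_0)\ne0$.

The submodule $\mathscr S_0$ is free. For $\Gamma$ acts freely on $(0,\infty)$, so $\mathscr S_0$ is $\C[\Gamma]$ tensored with the space of elements of $\mathscr S_0$ supported on a fixed set of orbit representatives.

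Take $H(u)=h_{\omega-u}$, and put $z=y-u$ in \eqref{eq:formal}. For small $u>0$, the points $\alpha_k(y-u)$ with $k\notin\mathcal K$ are not knots. So \eqref{eq:formal} says that $(P_i*H)(u)=0$ for small $u$. In other words,
\[
H_i:=P_i*H\in\mathscr S_0\qquad(1\le i\le m).
\]
We have $P_i*H_1=P_1*H_i$. In a basis of $\mathscr S_0$, this shows that $P_1$ divides $P_ic$ for every $i$ and every coordinate $c$ of $H_1$. As the $P_i$ have no common factor, $P_1$ divides $c$. Thus $H_1=P_1*H'$ with $H'\in\mathscr S_0$, and $H=H'$ because $\mathscr S$ is torsion-free. There are therefore finitely many knots.

\emph{Step 3: passing through $\omega$.} Put
\[
g_0(x)=\sum_{t<\omega}h_t(x-t),\qquad h(u)=(g-g_0)(\omega+u).
\]
The function $h$ is continuous and vanishes for $u\le0$.

Return to the $i$th equation. The function $\sum_kc_kg_0(\alpha_k(x))$ is a finite sum $\sum_zh'_z(x-z)$ with $h'_z\in\G$, and $h'_z=0$ for $z<y$ by \eqref{eq:formal}. Near $x=y$ it therefore equals $h'_y(x-y)$. For $k\notin\mathcal K$, the function $(g-g_0)(\alpha_k(x))$ vanishes near $y$. The equation thus gives
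\[
P_ih=-h'_y\qquad\text{near }0.
\]

Let $\mathfrak a_i$ be the annihilator of this $h'_y$, a large ideal. The germ of $h$ at $0$ is killed by the large ideal $\mathfrak a_1\cdots\mathfrak a_m\cdot(P_1,\dots,P_m)$. By Lemma \ref{lem:germ}, $h$ agrees near $0$ with some $h_\omega\in\G$. So $g$ expands up to a point beyond $\omega$, a contradiction.
\end{proof}

\subsection{Conclusion of the proof: compact support}\label{sec:end}

We now use the fact that $g$ is a polynomial on $(b,\infty)$.

\begin{lem}
There are no knots to the right of $b$.
\end{lem}

\begin{proof}
The knots form a discrete set, so some interval $(b,b+\delta)$ contains none. On this interval the finite sum $\sum_{t\le b}h_t(x-t)$ equals $g$, and is smooth. By Proposition \ref{prop:sep}, each $h_t$ with $t\le b$ is smooth on $(0,\infty)$.

Suppose that there is a knot to the right of $b$, and let $t'$ be the first. Near $t'$,
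\[
h_{t'}(x-t')=g(x)-\sum_{t\le b}h_t(x-t)
\]
is smooth, and it vanishes for $x\le t'$. So $h_{t'}(x)=O(x^N)$ at $0$ for all $N$. Hence $h_{t'}=0$, a contradiction.
\end{proof}

We have shown that $g(x)=\sum_{t\in T}h_t(x-t)$ on $\R$, with $T$ finite. For $\xi>0$ put $G_t(\xi)=\int h_t(x)e^{-\xi x}dx$. If $F$ is the Laplace transform of $f$, then
\begin{equation}\label{eq:lap}
\xi^{-d}F(\xi)=\sum_{t\in T}e^{-t\xi}G_t(\xi)\qquad(\xi>0).
\end{equation}

\begin{lem}
Each $G_t$ is a Laurent polynomial in $\xi$.
\end{lem}

\begin{proof}
A relation $\sum c_\gamma h_t(\gamma x)=0$ gives $\sum c_\gamma\gamma^{-1}G_t(\xi/\gamma)=0$. So Lemma \ref{lem:mp} applies to $u\mapsto G_t(e^{-u})$. It shows that
\[
M_t(s)=\int_0^1G_t(\xi)\xi^{s-1}d\xi
\]
is meromorphic on $\C$, has its poles in a vertical strip, and is bounded in a right half-plane. By \eqref{eq:lap}, for $\Re s$ large,
\[
\int_0^1F(\xi)\xi^{s-d-1}d\xi=\sum_{t\in T}\sum_{j\ge0}\frac{(-t)^j}{j!}M_t(s+j).
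\]
On any compact set the series converges uniformly once finitely many terms are removed, so this is an identity of meromorphic functions on $\C$. Since $F$ is entire, the left side has at most simple poles, and only at integers.

Fix $s_0\in\C$ and an integer $\nu\ge1$, with $s_0\notin\Z$ or $\nu\ge2$. For $j\in\Z$, let $c_{t,j}$ be the coefficient of $(s-s_0-j)^{-\nu}$ in the Laurent expansion of $M_t$ at $s_0+j$. Only finitely many $c_{t,j}$ are non-zero. Comparing coefficients at $s_0+i$ gives
\[
\sum_{t\in T}\sum_{j\ge0}\frac{(-t)^j}{j!}c_{t,i+j}=0\qquad(i\in\Z).
\]
These equations say that
\[
\sum_{t\in T}e^{-tz}\sum_jc_{t,j}z^{-j}=0\quad\text{in }\C((z)).
\]
The functions $e^{-tz}$ are linearly independent over $\C(z)$, so all the $c_{t,j}$ vanish. Hence $M_t$ has only finitely many poles, and they are simple and located at integers.

We have $\int_0^1\xi^{-j}\xi^{s-1}d\xi=1/(s-j)$. There is therefore a Laurent polynomial $R_t$ such that the corresponding transform of $G_t-R_t$ is entire. The monomial $\xi^j$ is killed by $[2]-2^j[1]$, so $G_t-R_t$ still satisfies a non-trivial relation with constant coefficients between its dilates. Lemma \ref{lem:mp}(iii) gives $G_t=R_t$.
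\end{proof}

By \eqref{eq:lap}, for $N$ large we have $\xi^NF(\xi)=\sum_{t\in T}q_t(\xi)e^{-t\xi}$ with polynomials $q_t$. The $N$th derivative of $f$ is thus supported on $T$, so $f$ is a spline. This proves Theorem \ref{thm:C}, and with it Theorems \ref{thm:A} and \ref{thm:B}. \qed

\end{document}
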